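\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\Ko}{K^\circ}
\newcommand{\Koo}{K^{\circ\circ}}
\newcommand{\Lo}{L^\circ}
\newcommand{\Loo}{L^{\circ\circ}}
\newcommand{\Kalg}{K_{alg}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\bF}{\mathbb F}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\RV}{\mathrm{RV}}

\begin{document}

\title{Fields with Analytic Structure in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

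\begin{abstract}
Cluckers and Lipshitz proved that Henselian fields of characteristic
zero with separated analytic structure eliminate valued field
quantifiers. We show that in characteristic $p$ this holds exactly for
the fields with no finite extension of degree divisible by $p$. For
these fields we also obtain cell decomposition in one variable,
preservation of balls, and a Jacobian property up to powers of
Frobenius. On the other hand, if a complete field of characteristic
$p$ is imperfect or has defect, then its standard analytic structure
defines every compact set. In particular, the sets definable in
$\bF_q((t))$ with restricted analytic functions are exactly the
projective sets. Finally, Kuhlmann's Ax--Kochen--Ershov principle for
tame fields fails for analytic structures.
\end{abstract}

\maketitle

\section{Introduction}

Analytic functions entered the model theory of valued fields with the
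quantifier elimination of Denef and van den Dries for $\bZ_p$ with
restricted power series \cite{DD}. Lipshitz \cite{Lip} obtained a
counterpart for algebraically closed fields by using separated power
series, whose theory was developed further in \cite{LR1} and \cite{LR2}.

In \cite{CL} Cluckers and Lipshitz placed these and many other examples
in one framework. Their main result on Henselian fields,
\cite[Theorem 6.3.7]{CL}, concerns fields of characteristic zero with a
separated analytic structure. Such fields eliminate valued field
quantifiers relative to the leading term sorts $\RV_n$, are $b$-minimal
with centers, preserve balls, and have the Jacobian property.

Quantifier elimination has since been extended to strictly convergent
structures \cite{CL2} and to difference fields \cite{Ri}, and the
geometric statements have been strengthened by Hensel minimality
\cite{CHR}, \cite{CHRV}. Outside the algebraically closed case, this
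work assumes characteristic zero. In a fixed positive characteristic,
quantifier elimination and $C$-minimality are known for algebraically
closed fields with analytic structure (\cite[Theorem 4.5.15]{CL},
\cite{CH}). We know of no such result for other fields, and the recent
survey \cite{Cl} regards tame geometry in positive characteristic as an
outstanding problem.

More is known without analytic functions. Relative quantifier
elimination holds for algebraically maximal Kaplansky fields
(\cite{Ku1}, \cite{HH}; see \cite{SM} for imperfect analogues), and an
Ax--Kochen--Ershov principle holds for the larger class of tame fields
\cite{Ku4}. The theory of $\bF_q((t))$ is not understood. Its
existential part is decidable if resolution of singularities holds
\cite{DS}, whereas adding a predicate for the powers of $t$ makes it
undecidable \cite{Ph}.

In this paper we determine the exact range of the quantifier
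elimination of \cite{CL}. \emph{A nontrivially valued field with
separated analytic structure eliminates valued field quantifiers if and
only if its characteristic divides the degree of no finite extension}
(Theorem \ref{QE} and Corollary \ref{all}). For the fields of
characteristic $p$ in this class, Theorem \ref{geom} gives versions of
the geometric parts of \cite[Theorem 6.3.7]{CL}.

For the remaining fields one might still hope for a theorem like that
of \cite{DD} in a richer language, above all for $\bF_q((t))$. We show
that there is none. \emph{If a complete field of characteristic $p$ is
not tame, then every countable set and every compact set is definable
in its standard analytic structure} (Theorem \ref{wild}). This applies
to $\bF_q((t))$ and to the completion of its perfect hull, where the
definable sets turn out to be exactly the projective sets. For complete
fields with a countable dense subset and an infinite residue field we
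get a dichotomy: either valued field quantifiers can be eliminated, or
all projective sets are definable (Corollary \ref{dich}). We also give
two tame fields with analytic structure which have the same residue
field and value group but different theories (Theorem \ref{AKE}).
The complete fields left undecided are listed in Remark \ref{open}.

Section \ref{prelim} contains preliminaries, Section \ref{secQE} the
quantifier elimination, Section \ref{secgeom} the results on functions
of one variable, and Section \ref{secwild} the results on complete
fields. Comparing analytic and algebraic types in one variable is a
method of \cite{DHM} and \cite{Ri}. Preparation by finite sets is taken
from \cite{CHR}, and Theorem \ref{geom}(ii) is a definable relative of
Temkin's radialization theorem \cite{Te}. Images of additive
polynomials in $\bF_p((t))$ were studied in \cite{Ku2}. The fractional
series of Subsection \ref{secperf} go back to Abhyankar \cite{Ab}, and
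they occur as adjoints of additive power series in \cite{Po}.

\subsection*{Notation}
As in \cite{CL}, $\Ko$, $\Koo$, $\widetilde K$ and $\Kalg$ are the
valuation ring, its maximal ideal, the residue field and the algebraic
closure of $K$, and $|\cdot|$ is the multiplicative valuation.
Valuations are nontrivial unless we say otherwise. We put
$\wp(x)=x^p-x$, and $\rv$ is the natural map from $K$ to
$\RV(K)=K^\times/(1+\Koo)\cup\{0\}$. The sort $\RV$ carries
multiplication, the relation $|\xi|\le|\eta|$, and the ternary relation
consisting of the triples $(\rv x,\rv y,\rv(x+y))$.

Throughout, $\cA=\{A_{m,n}\}$ is a separated Weierstrass system, and an
\emph{$\cA$-field} is a valued field with a separated analytic
$\cA$-structure \cite[Definitions 4.1.5, 4.1.6]{CL}. Thus each
$g(\xi,\rho)\in A_{m,n}$ gives a function
$(\Ko)^m\times(\Koo)^n\to\Ko$, which we extend by zero. \emph{Terms}
are built from these functions, the ring operations and inversion, with
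$0^{-1}=0$. An \emph{$\cA$-subfield} is a subfield closed under terms;
it may be trivially valued. The $\cA$-subfield generated by $E$ and $a$
is $E\langle a\rangle$. Definable means definable with parameters, and
\emph{semialgebraic} means definable in the pure valued field.

\section{Preliminaries}\label{prelim}

We collect the algebraic and the analytic input for the quantifier
elimination.

\subsection{$p$-closed fields}

\begin{defn}[$p$-closed]
A field of characteristic $p>0$ is \emph{$p$-closed} if it has no
finite extension of degree divisible by $p$.
\end{defn}

By a theorem of Whaples (\cite{Wh}, \cite[Theorem 5]{Ku3}), a field is
$p$-closed if and only if every nonzero additive polynomial over it is
surjective. Such a field is infinite and perfect. A Henselian
$p$-closed field is defectless, its value group is $p$-divisible, and
its residue field is $p$-closed. These are the algebraically maximal
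Kaplansky fields of characteristic $p$. An example is $k((t^\Gamma))$
with $k$ $p$-closed and $\Gamma$ $p$-divisible.

The next lemma is essentially due to Kuhlmann \cite{Ku1}; see also
\cite{HH}. We include the proof.

\begin{lem}\label{alg}
Let $K_1,K_2$ be Henselian and $p$-closed, with $K_2$ saturated in a
cardinal larger than that of $K_1$. Let $\theta:\RV(K_1)\to\RV(K_2)$ be
an elementary embedding. Let $f:E\to K_2$ be a valued field embedding
of a subfield of $K_1$, with $\rv\circ f=\theta\circ\rv$ on $E$. Then
$f$ extends to $K_1$ with the same property.
\end{lem}

\begin{proof}
Take $(E,f)$ maximal. Then $E$ is Henselian. It is perfect, because
$p$-th roots exist uniquely in $K_i$ and in $\RV(K_i)$. An element of
$\widetilde K_1\setminus\widetilde E$ would be transcendental or
separable over $\widetilde E$, and $f$ would extend to a lift of it by
the Gauss valuation or by Hensel's Lemma. So
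$\widetilde E=\widetilde K_1$.

Suppose $|a|\notin|E|$. If no positive power of $|a|$ lies in $|E|$,
then $f$ extends by sending $a$ to any $b$ with $\rv b=\theta(\rv a)$.
Otherwise we may suppose that $(\rv a)^\ell=\rv e$, with $e\in E$ and
$\ell\ne p$ prime. By Hensel's Lemma we may take $a^\ell=e$, and find
$b$ with $b^\ell=f(e)$ and $\rv b=\theta(\rv a)$. Again $f$ extends.
Hence $K_1/E$ is immediate.

Let $E'$ be maximal among the immediate extensions of $f(E)$ inside
$K_2$. As $\theta$ is elementary, $E'$ is relatively algebraically
closed in $K_2$. So it is $p$-closed by Whaples' theorem, and has no
proper immediate algebraic extension. By saturation each
pseudo-convergent sequence in $E'$ has a limit in $K_2$. Thus $E'$ is a
maximal valued field, by \cite[Theorems 2--4]{Kap}. Now $E$ satisfies
Kaplansky's Hypothesis A, so its maximal immediate extension is unique
\cite[Theorem 5]{Kap}. Therefore $f$ extends to an embedding
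$K_1\to E'$. This induces $\theta$, since $\RV(K_1)=\RV(E)$.
\end{proof}

\subsection{Terms in one variable}

We use three results of \cite{CL}, which hold in every characteristic.

\begin{itemize}
\item[(F1)] An $\cA$-field is Henselian, and its analytic structure
extends uniquely to each algebraic extension
\cite[Proposition 4.5.10, Theorem 4.5.11]{CL}. The extension is
computed by Weierstrass division: if $x$ lies in a finite extension,
then $g(\dots,x)$ is a polynomial in $x$ whose coefficients are terms
in the other arguments and in the coefficients of the characteristic
polynomial of $x$. In particular, if $E$ is an $\cA$-subfield of $K$,
then $E_{alg}$ is an $\cA$-subfield of $\Kalg$.
\item[(F2)] Algebraically closed $\cA$-fields eliminate quantifiers
\cite[Theorem 4.5.15]{CL}, uniformly in the field (cf.\
\cite[Theorem 4.2]{LR2}). So every extension of such fields is
elementary.
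\item[(F3)] Let $L$ be an algebraically closed $\cA$-field and
$\tau(x)$ a term over $L$ in one variable. Outside a finite set, $\Lo$
is covered by finitely many annuli on each of which $\tau=RU$, with
$R\in L(x)$ and $U$ a strong unit \cite[Theorem 5.5.3]{CL}. Annuli are
semialgebraic. For a strong unit, $|U|$ is a nonzero constant and
$\rv U$ takes finitely many values.
\end{itemize}

\begin{lem}\label{terms}
Let $L$ and $\tau$ be as in {\rm (F3)}. There are a finite partition of
$L$ into semialgebraic sets $X_i$, and $R_i\in L(x)$ without poles on
$X_i$, such that $\rv\tau(x)=\rv R_i(x)$ on $X_i$. The same
quantifier-free description holds in every $\cA$-field $K\supset L$.
Consequently:

{\rm (i)} $L\langle a\rangle$ is an immediate extension of $L(a)$, for
each $a\in K$;

{\rm (ii)} there is a finite set $C\subset L$ such that, for $x\in K$,
$\rv\tau(x)$ depends only on $(\rv(x-c))_{c\in C}$.
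\end{lem}

\begin{proof}
By considering also $\tau(1/x)$, we may work on an annulus as in (F3).
Finitely many points may be discarded, and we may assume $R\neq0$. Then
$U$ is given by the term $\tau/R$. For each of the finitely many values
$\rv c$ of $\rv U$, the set where $|U-c|<|c|$ is semialgebraic, by (F3)
applied to $\tau/R-c$. On it $\rv\tau=\rv(cR)$. By (F2) the description
persists in $\Kalg$, and this gives (i). By quantifier elimination for
algebraically closed valued fields, the $X_i$ are defined by comparing
the norms of finitely many polynomials over $L$. For (ii), let $C$
consist of their zeros and of the zeros and poles of the $R_i$.
\end{proof}

\begin{lem}\label{trivial}
Let $E$ be a trivially valued field with analytic $\cA$-structure, and
$\tau(x)$ a term over $E$. There are $c\in E$ and $j\in\bZ$ such that
$\rv\tau(x)=\rv(cx^j)$ for all nonzero $x\in\Koo$, in every $\cA$-field
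$K\supset E$.
\end{lem}

\begin{proof}
Let $\cR$ be the ring of functions $x\mapsto g(e,x)$, with
$g\in A_{m,1}$, $e\in E^m$ and $m$ arbitrary, considered on all the
$\Koo$ simultaneously. Write $g=\sum g_i(\xi)\rho^i$. If all $g_i(e)$
vanish, the function is zero \cite[Proposition 4.5.4]{CL}. Otherwise
Weierstrass division by powers of $\rho$ writes it as
$cx^j(1+xh(x))$, with $c\in E^\times$ and $h\in\cR$. Here $1+xh$ is a
unit of $\cR$ \cite[Remark 4.1.7]{CL}. So $\cR[1/x]$ is a field. Its
elements have values always in $\Ko$ or never, according as they lie in
$\cR$ or not, and likewise for $\Koo$ and $x\cR$. By
\cite[Proposition 4.5.3]{CL}, $\cR[1/x]$ is thus closed under
substitution into analytic functions. Hence it contains $\tau$.
\end{proof}

\section{Quantifier elimination}\label{secQE}

In characteristic $p$ the sort $\RV_n=K^\times/(1+n\Koo)\cup\{0\}$ of
\cite{CL} equals $\RV$ if $p\nmid n$, and is the field itself if
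$p\mid n$. We therefore use only $\RV$.

\subsection{Statements}

Let $\cL_\cA$ be the two-sorted language with the terms on the valued
field, the map $\rv$, and the structure on $\RV$ described above. An
\emph{$\RV$-expansion} adds symbols on the sort $\RV$ only. A formula
without valued field quantifiers is equivalent to one of the form
$\psi(\rv\tau_1(x),\dots,\rv\tau_n(x),\zeta)$, where the $\tau_i$ are
terms and $\psi$ is a formula of the sort $\RV$.

\begin{thm}[Quantifier elimination, ${\rm Char}(K)=p$]\label{QE}\

{\rm (i)} The theory of $p$-closed $\cA$-fields eliminates valued field
quantifiers in $\cL_\cA$ and in every $\RV$-expansion of $\cL_\cA$.

{\rm (ii)} Let $K$ be an $\cA$-field of characteristic $p$. If some
$\RV$-expansion of $K$ eliminates valued field quantifiers, even with
parameters, then $K$ is $p$-closed.
\end{thm}

Together with \cite[Theorem 6.3.7]{CL} this gives:

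\begin{cor}\label{all}
Equip an $\cA$-field $K$ with the sorts $\RV_n$, for all $n$ that are
nonzero in $K$, and with the structure induced on them. Then $K$
eliminates valued field quantifiers if and only if its characteristic
divides the degree of no finite extension of $K$.
\end{cor}

The form of the formulas also gives:

\begin{cor}\label{akep}
In a $p$-closed $\cA$-field the analytic functions define no new
subsets of $\RV^n$. An extension of $p$-closed $\cA$-fields is
elementary for $\cL_\cA$ as soon as it is elementary for the language
of valued fields.
\end{cor}

\subsection{Proof of Theorem \ref{QE}}

\begin{proof}[Proof of {\rm (i)}]
We use the embedding test, after naming all formulas of the sort $\RV$.
Let $K_1,K_2$ be models, with $K_2$ sufficiently saturated. Let
$f:E\to K_2$ be an embedding of an $\cA$-subfield of $K_1$, and
$\theta$ a partial elementary map from $\RV(K_1)$ to $\RV(K_2)$ with
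$\rv\circ f=\theta\circ\rv$ on $E$. We must extend $(f,\theta)$ to
$K_1$. By saturation we may assume that $\theta$ is defined on all of
$\RV(K_1)$. Take $(E,f)$ maximal for this $\theta$, and suppose
$E\ne K_1$. Choose $a\in K_1\setminus E$, with $|a|<1$ if $E$ is
trivially valued.

Lemma \ref{alg} extends $f$ to a valued field embedding $g:K_1\to K_2$
that induces $\theta$. It need not respect the analytic functions. We
claim that nevertheless, for every term $\tau(x)$ over $E$,
\begin{equation}\label{key}
\theta(\rv\tau(a))=\rv\tau^f(g(a)),
\end{equation}
where $\tau^f$ is obtained by applying $f$ to the parameters.

If $E$ is trivially valued, this follows from Lemma \ref{trivial}.
Otherwise extend $g$ to the algebraic closures. The extension $\bar g$
preserves the valuation, as $K_1$ is Henselian. By (F1), its
restriction to $L=E_{alg}$ is an embedding of $\cA$-fields. Apply
Lemma \ref{terms} to $L$ and $\tau$, and say $a\in X_i$. Then $g(a)$
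lies in $X_i^{\bar g}$, and
\[
\theta(\rv\tau(a))=\rv\bar g(\tau(a))=\rv\bar g(R_i(a))
=\rv R_i^{\bar g}(g(a))=\rv\tau^f(g(a)).
\]

By \eqref{key}, $\tau(a)=0$ if and only if $\tau^f(g(a))=0$. So
$\tau(a)\mapsto\tau^f(g(a))$ is a well defined embedding of the
$\cA$-field $E\langle a\rangle$, and it is compatible with $\theta$.
This contradicts maximality.
\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
Let $P$ be a nonzero additive polynomial over $K$. By hypothesis,
whether $x$ lies in the group $P(K)$ depends only on finitely many
$\rv\tau_i(x)$. By Lemma \ref{terms}(ii) for $L=\Kalg$, it depends only
on $\rv x$ when $|x|$ is large. Now $P(K)$ has arbitrarily large
elements $x$. For these it contains $x+x\Koo$, hence also $x\Koo$. So
$P(K)=K$, and Whaples' theorem applies.
\end{proof}

\section{Definable functions of one variable}\label{secgeom}

In this section $K$ is an $\RV$-expansion of a $p$-closed $\cA$-field.

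\subsection{Cells, balls and the Jacobian property}

For a finite nonempty $C\subset K$, the fibers of
$x\mapsto(\rv(x-c))_{c\in C}$ are the points of $C$ and the maximal
open balls disjoint from $C$. We regard a point as having radius $0$.
Since $p$-th roots exist uniquely in $\RV$, the power $\xi^{p^j}$ makes
sense for all $j\in\bZ$.

\begin{thm}\label{geom}\

{\rm (i)} Let $W\subset K\times\RV^n$ be definable over $E\cup\RV(K)$,
with $E$ a nontrivially valued $\cA$-subfield. There is a finite set
$C\subset K$, algebraic over $E$, such that the fiber $W_x$ depends
only on $(\rv(x-c))_{c\in C}$.

{\rm (ii)} Let $F:K\to K$ be definable. There is a finite nonempty set
$C\subset K$ such that, for each maximal open ball $B$ disjoint from
$C$, the following hold.
\begin{itemize}
\item[(a)] $F$ maps each open ball $D\subset B$ onto a point or an open
ball, whose radius depends only on $B$ and the radius of $D$.
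\item[(b)] There is a finite set $\Pi\subset\RV\times\bZ$ such that,
for all but finitely many $\gamma\in|K^\times|$, some
$(\alpha,j)\in\Pi$ satisfies
\begin{equation}\label{jac}
\rv(F(x)-F(y))=\alpha\cdot\rv(x-y)^{p^j}
\end{equation}
for all $x,y\in B$ with $|x-y|=\gamma$.
\end{itemize}
\end{thm}

\begin{rem}
The geometric statements of \cite[Theorem 6.3.7]{CL} cannot be kept
literally. By (i), a definable map to $\RV^n$ is constant on
$x(1+\Koo)$ for large $x$, and on this ball $\wp$ is neither injective
nor constant. So axiom (b3) of $b$-minimality fails. For $F=\wp$ the
exponent in \eqref{jac} is $p$ when $\gamma>1$ and $1$ when $\gamma<1$,
and $\gamma=1$ is exceptional. The function $x^{1/p}$ needs $j=-1$.
\end{rem}

\subsection{Proof of Theorem \ref{geom}}

\begin{proof}[Proof of {\rm (i)}]
Theorem \ref{QE} and Lemma \ref{terms}(ii) give a finite set
$C'\subset E_{alg}$ with the required property, except that it need not
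lie in $K$. For $c\in C'$, let $c_1,\dots,c_d$ be the conjugates of $c$
over $K$. As $p\nmid d$, we can form $c'=(c_1+\dots+c_d)/d$, which lies
in $K\cap E_{alg}$. For $x\in K$ all the $|x-c_i|$ are equal, so
$|x-c'|\le|x-c|$. Hence $\rv(x-c')$ determines $\rv(x-c)$, and we may
replace $c$ by $c'$.
\end{proof}

Let $K^*\succ K$ be sufficiently saturated. For small $N$ with
$K\preceq N\prec K^*$ and for $x\in K^*\setminus N$, put
\[
D_N(x)=\{x'\in K^*: \rv(x'-c)=\rv(x-c)\text{ for all }c\in N\}.
\]
This is the intersection of the open balls with center $x$ and radii
$|x-c|$, $c\in N$. By (i), all its points have the same type over
$N\cup\RV(K^*)$.

\begin{lem}\label{image}
Let $F$ be an $N$-definable function. If $F(x)\in N$, then $F$ is
constant on $D_N(x)$. Otherwise $F(D_N(x))=D_N(F(x))$.
\end{lem}

\begin{proof}
The first claim and the inclusion $\subset$ follow from equality of
types. Let $y\in D_N(F(x))$. For finite $C\subset N$, the formula
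\[
\exists x'\,\Big(F(x')=Y\wedge\bigwedge_{c\in C}\rv(x'-c)=\rv(x-c)\Big)
\]
has parameters in $N\cup\RV(K^*)$. It holds for $Y=F(x)$, hence for
$Y=y$. By saturation, $y\in F(D_N(x))$.
\end{proof}

\begin{proof}[Proof of {\rm (ii)(a)}]
Call $(x,\gamma)$ \emph{good} if $F$ maps the open ball with center $x$
and radius $\gamma$ onto a point or an open ball. If that ball equals
$D_N(x)$ for some $N$, then $(x,\gamma)$ is good. Indeed, by Lemma
\ref{image} the image is a point, or a definable set which is the
intersection of a small chain of open balls. In the second case it is
one of these balls, by saturation.

We show that $(x,\gamma)$ is good whenever $|x-c|\ge\gamma$ for all
$c\in K$. If equality holds for some $c$, take $N=K$. Otherwise choose
$N$ containing $x$ and some $b$ with $|b|=\gamma$. The residue field is
infinite, so there is a unit $z\in K^*$ with residue outside
$\widetilde N$. For $x'=x+bz$ we have $\min_{c\in N}|x'-c|=\gamma$, so
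$(x',\gamma)$ is good. Since $x'\in D_K(x)$, so is $(x,\gamma)$.

By saturation there is a finite nonempty $C\subset K$ such that each
open ball disjoint from $C$ is mapped onto a point or an open ball.
Using (i), enlarge $C$ so that the following data depend only on
$(\rv(x-c))_{c\in C}$: the radius of the image of the open ball with
center $x$ and radius $\gamma$, as a function of $\gamma$, and the set
\begin{equation}\label{W}
W_x=\{(\rv h,\ \rv(F(x+h)-F(x))): h\in K\}.
\end{equation}
The first of these gives (a).
\end{proof}

\begin{proof}[Proof of {\rm (ii)(b)}]
Keep this $C$. Fix $B$, of radius $r$, and $x_0\in B$, and put
$G(h)=F(x_0+h)-F(x_0)$. We work in $K^*$. It suffices to show that for
each $\gamma<r$ in $|K^*|\setminus|K|$, equation \eqref{jac} holds with
some $(\alpha,j)\in\RV(K)\times\bZ$. For then the values $\gamma<r$ are
covered by a small family of $K$-definable sets, namely the singletons
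of $|K|$ and one set for each $(\alpha,j)$, and we can pass to a finite
subcover.

Fix such a $\gamma$, and note that $\gamma\notin|\Kalg|$. If
$|h|=\gamma$, then $D_K(h)$ is the class of $h$ under $\rv$. So
$\rv G(h)$ depends only on $\rv h$, and by \eqref{W}
\begin{equation}\label{homog}
\rv(F(x+h)-F(x))=\rv G(h)\qquad(x\in B,\ |h|=\gamma).
\end{equation}
Applying (i) to the singleton $\{G(h)\}$ shows that $G(h)$ is algebraic
over $K\langle h\rangle$. By Lemma \ref{terms}(i), the field
$\Kalg\langle h\rangle$ has the same residue field as $\Kalg$, and its
value group is $|\Kalg^\times|\gamma^\bZ$. So, if $G(h)\ne0$,
\begin{equation}\label{mono}
(\rv G(h))^n=\beta\,(\rv h)^m
\end{equation}
for some $n\geq1$, $m\in\bZ$ and nonzero $\beta$ in
$\RV(\Kalg)\cap\RV(K^*)=\RV(K)$.

We claim that $m\ne0$. Otherwise $\rv G(h)$ is a nonzero element
$\beta'$ of $\RV(K)$. Consider the $h'$ with $|h'|<r$ such that $\rv G$
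is constantly $\beta'$ on the class of $h'$. Their norms form a
$K$-definable set containing $\gamma$, hence an infinite set. Take two
of them with $|h''|<|h'|$. Then $\rv G(h'+h'')=\rv G(h')=\beta'$, so
$|G(h'+h'')-G(h')|<|\beta'|$. But this difference is $F(x+h'')-F(x)$
with $x=x_0+h'\in B$, and by \eqref{W} its image under $\rv$ is
$\beta'$. This proves the claim.

Thus either $G(h)=0$ or $|G(h)|\notin|K|$. In both cases Lemma
\ref{image} shows that $G(D_K(h))$ has radius $|G(h)|$. By (a),
$|G(h)|$ is therefore the same for all $h$ with $|h|=\gamma$. If it is
zero, take $\alpha=0$. Otherwise fix $h_0$ with $|h_0|=\gamma$. Define
a map $\ell$ on the residue field of $K^*$ by $\ell(0)=0$ and
\[
\ell(\widetilde z)=\big(G(h_0z)/G(h_0)\big)^\sim\qquad(|z|=1).
\]
By \eqref{homog}, $\ell$ is additive.

By saturation, finitely many relations \eqref{mono} suffice for all $h$
with $|h|=\gamma$. We may give them a common $n$. They then have a
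common $m$, because $|G(h)|$ is constant. So the Zariski closure of the
graph of $\ell$, over an algebraic closure, is an infinite algebraic
subgroup of $\mathbb G_a^2$. It lies in the union of the origin and
finitely many curves $w^n=az^m$ with $a\neq0$. Its components are
disjoint smooth curves, one of which contains the origin; hence $m>0$.
Each component has an equation $w^{n'}=a'z^{m'}$, where $m'/n'=m/n$ is
in lowest terms. All of them contain the origin, so there is only one,
and $a'=1$ since $\ell(1)=1$. Smoothness forces $m'=1$ or $n'=1$, and
additivity forces the other exponent to be a power of $p$.

Thus $\ell(z)=z^{p^j}$ with $p^j=m/n$. By \eqref{homog}, equation
\eqref{jac} holds with $\alpha=\rv G(h_0)\,(\rv h_0)^{-p^j}$. Finally
$\alpha^n\in\RV(K)$ by \eqref{mono}, so $\alpha\in\RV(K)$.
\end{proof}

\section{Complete fields}\label{secwild}

In this section $K$ has characteristic $p$ and is complete for a real
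valued norm, and $t\in K$ satisfies $0<|t|<1$. We call $K$
\emph{Polish} if it has a countable dense subset. It is \emph{tame} if
it is perfect and defectless.

\subsection{Statements}

Let $k\subset\Ko$ be the field of Teichm\"uller representatives if $K$
is perfect, and $\bF_p$ otherwise. Let $K_{an}$ be $K$ with the
analytic structure given by the rings $S^\circ_{m,n}(k[[t]],K)$ of
\cite{LR1}; see \cite[4.4(3)]{CL}. We need only one property of it: if
$B$ is the closed subring of $\Ko$ generated by $k$ and a null
sequence, then each series in $B\langle\xi\rangle[[\rho]]$ gives a
function of $K_{an}$.

\begin{thm}\label{wild}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $K$ is imperfect;
\item[(b)] $K$ is perfect and has a finite extension with nontrivial
defect;
\item[(c)] $K$ is perfect and Polish but not $p$-closed, and
$\widetilde K$ is infinite.
\end{itemize}
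Then every countable subset of $K^r$ and its closure are definable in
$K_{an}$. In particular every compact set is definable. If $K$ is
Polish, the definable subsets of $K^r$ are exactly the projective sets.
In case {\rm (a)} all this holds already for the reduct to the
restricted power series $\Ko\langle\xi\rangle$.
\end{thm}

\begin{cor}[Dichotomy]\label{dich}
Let $K$ be Polish with infinite residue field. If $K$ is $p$-closed,
then $K_{an}$ eliminates valued field quantifiers. Otherwise its
definable sets are exactly the projective sets.
\end{cor}

\begin{cor}\label{local}
The field $\bF_q((t))$ with restricted analytic functions defines
exactly the projective sets. It interprets arithmetic, and no expansion
of it by Borel functions and relations is model complete.
\end{cor}

The last assertion holds because existential formulas of such an
expansion define $\boldsymbol\Sigma^1_1$ sets, while the projective
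hierarchy does not collapse \cite{Ke}.

We derive Theorem \ref{wild} from one of two properties.
\begin{itemize}
\item[(W)] For every sequence of polynomials $P_n\in K[Y_1,\dots,Y_r]$,
the set $Z=\{y\in(\Ko)^r:|P_n(y)|\le1\text{ for all }n\}$ is definable.
\item[(N)] For every null sequence $(z_n)$ in $(\Ko)^r$, the set
$\{z_n:n\in\bN\}\cup\{0\}$ is definable.
\end{itemize}

\begin{lem}\label{reduce}
{\rm (W)} implies {\rm (N)}, and {\rm (N)} implies the conclusions of
Theorem \ref{wild}.
\end{lem}

\begin{proof}
Let $Z=\{z_n\}\cup\{0\}$ be as in (N). Consider the countably many
polynomials $t^mP$, where $m\in\bZ$ and $P$ is a product of factors
$Y_i$ and $Y_i-z_{n,i}$. We show that those of norm at most $1$ on $Z$
cut out $Z$. Let $y\notin Z$, and let $|y_i|$ be maximal among the
coordinates of $y$. Choose $N$ such that $|z_{n,i}|\le|ty_i|$ for
$n\ge N$. For $n<N$ choose $i_n$ with $y_{i_n}\neq z_{n,i_n}$. For
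large $e$, the polynomial
\[
P=Y_i^e\prod_{n<N}(Y_{i_n}-z_{n,i_n})
\]
satisfies $|P|\le|tP(y)|$ on $Z$. Take $m$ maximal with $|t^mP(y)|>1$.
Then $|t^mP|\le1$ on $Z$, as required.

Now assume (N), and let $(a_n)$ be any sequence in $K^r$. If $m_n$
grows fast enough, then $(t^n,t^{m_n},t^{m_n}a_n)$ is a null sequence
in $(\Ko)^{r+2}$. So the map $t^n\mapsto a_n$ is definable. Hence
countable sets and their closures are definable.

If $K$ is Polish, this covers all closed sets. It also covers the
intersection of a sequence of open sets $U_n$, because
$\{(t^n,x):x\notin U_n\}\cup(\{0\}\times K^r)$ is closed. Since $K$
contains a Cantor set, every $\boldsymbol\Sigma^1_1$ subset of $K^r$ is
the projection of a $G_\delta$ subset of $K^{r+1}$ \cite[\S14]{Ke}.
Taking complements and projections gives all projective sets.
Conversely, terms are Borel functions, so definable sets are
projective.
\end{proof}

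Theorem \ref{wild} now follows from Propositions \ref{casea},
\ref{caseb} and \ref{casec} below.

\subsection{Imperfect fields}

Write $K^{[q]}$ for the subfield of $q$-th powers. Fix
$s\in K\setminus K^{[p]}$ and put
\[
H=\wp(K)+sK^{[p^2]}.
\]
This is a definable additive group. It contains $\Koo$ by Hensel's
Lemma, so it is open and closed. Moreover $z\in H$ if and only if
$z^p\in H$.

\begin{lem}\label{H}
$H\neq K$.
\end{lem}

\begin{proof}
The field $K^{[p]}$ is complete, so $s$ has distance $d>0$ from it.
Thus $|x^p+sy^p|\ge d|y|^p$ for all $x,y$. With $c=|s|/d\geq1$ we get
\[
\max(|x|^p,|sy^p|)\le c\,|x^p+sy^p|.
\]
Suppose that $s^{1+p}b^{p^2}=x^p-x+sy^{p^2}$, and put $z=y^p-sb^p$.
Then $x=x^p+sz^p$. So $|x|^p\le c|x|$, whence $|x|\le c$ and
$|sz^p|\le c^2$. But $|z|\ge d|b|^p$. Hence $s^{1+p}b^{p^2}\notin H$
for large $b$.
\end{proof}

We use $H$ to form a double annihilator, which contains the closed
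additive span of the image of an analytic function.

\begin{prop}\label{casea}
If $K$ is imperfect, then {\rm (W)} holds, using two restricted power
series for each set $Z$.
\end{prop}

\begin{proof}
Fix $a\in K\setminus H$, and put
\[
q_n=p^{2n},\qquad Q_n(X)=\prod_{i<n}(X-t^i),\qquad
D_n=\prod_{i\le n}Q_i(t^i)\neq0.
\]
We may assume that each polynomial occurs infinitely often in the
sequence $(P_n)$. Let $T_n=D_nP_n^{e_n}$, where $e_n\geq 1$ is so large
that $|D_n|(1+2^{-n})^{e_n}>|a|$. If $y\in Z$, then $|T_n(y)|\le|D_n|$
for all $n$. If $y\in(\Ko)^r\setminus Z$, then $|T_n(y)|>|a|$ for some
$n$.

Put $c_{-1}=1$, and choose successively
\[
c_n=s^{-(q_0+\dots+q_{n-1})}d_n^{\,q_{n+1}},\qquad d_n\in K^\times,
\]
so that both $|c_n|$ and the Gauss norm of $c_nT_n^{q_{n+1}}$ are less
than $|tc_{n-1}|$. For $j<n$, the quotient $c_j/c_n$ is $s^{q_j}$ times
a $q_{j+1}$-th power. The $q_j$-th powers of the elements of
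$sK^{[p^2]}$ lie in $H$, so
\begin{equation}\label{early}
(c_j/c_n)\,K^{[q_{j+1}]}\subset H\qquad(j<n).
\end{equation}
Consider the restricted power series
\[
f(X,X')=\sum_n c_n\big(X'Q_n(X)\big)^{q_{n+1}},\qquad
F(Y)=\sum_n c_nT_n(Y)^{q_{n+1}},
\]
and the definable sets
\begin{align*}
U&=\{u\in K: uf(x,x')\in H\text{ for all }x,x'\in\Ko\},\\
G&=\{w\in K: uw\in H\text{ for all }u\in U\}.
\end{align*}
Then $G$ is a closed additive group containing all values of $f$. We
show that $Z=\{y\in(\Ko)^r:F(y)\in G\}$.

The matrix $(Q_j(t^i))_{0\le i,j\le n}$ is triangular, with entries in
$\Ko$ and determinant $D_n$. So for $|z|\le|D_n|$ Cramer's rule gives
$x_0,\dots,x_n\in\Ko$ such that $\sum_ix_iQ_j(t^i)$ is $0$ for $j<n$
and $z$ for $j=n$. This sum also vanishes for $j>n$. Therefore
\[
c_nz^{q_{n+1}}=\sum_{i\le n}f(t^i,x_i)\in G.
\]
As $G$ is closed, $F(y)\in G$ for $y\in Z$.

If $y\notin Z$, choose $n$ with $|T_n(y)|>|a|$, and put
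$u=c_n^{-1}(a/T_n(y))^{q_{n+1}}$. In the series $uf(x,x')$, the terms
of index $j<n$ lie in $H$ by \eqref{early}, and the others lie in
$\Koo$. So $u\in U$. In the series $uF(y)$, the terms of index $j<n$
lie in $H$ and those of index $j>n$ lie in $\Koo$. The term of index
$n$ is $a^{q_{n+1}}\notin H$. So $F(y)\notin G$.
\end{proof}

\subsection{Perfect fields}\label{secperf}

Now let $K$ be perfect, and let $L$ be a finite extension with
$\wp(L)\ne L$. Such an $L$ exists if $K$ is not $p$-closed: take the
fixed field of an element of order $p$ in a Galois group over $K$.
Using a basis, the valued field $L$ is definable in $K$. By (F1), so is
the function on $(\Ko)^m\times\Loo$ given by any series in
$B\langle\xi\rangle[[\rho]]$ with a single variable $\rho$.

Let $\widehat M$ be the additive group of sequences $(s_N)$ in $L$,
modulo those with $\limsup|s_N|\le1$. The constant sequences form the
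subgroup $M=L/\Lo$. For a bounded sequence $(b_i)_{i\ge0}$ in $L$, let
$\Sigma(b_i)\in\widehat M$ be the class of
\[
s_N=\sum_{i\le N}b_i^{1/p^i}.
\]
This is additive in $(b_i)$. It vanishes if all $b_i$ lie in $\Lo$, and
it lies in $M$ if all but finitely many do.

\begin{lem}\label{sum}
$\Sigma(b_i)\in M$ if and only if there is $w\in L$ such that
\[
\sum_ib_ix^{p^i}-wx\in\wp(L)\quad\text{for all }x\in\Loo.
\]
\end{lem}

\begin{proof}
Let $\beta\geq1$ bound the $|b_i|$. We have $\Loo\subset\wp(L)$ and
$z^p\equiv z$ modulo $\wp(L)$. So, when $\beta|x|^{p^N}<1$, the
displayed element is congruent to $(s_N-w)x$. If
$\limsup|s_N-w|\le1$, the latter lies in $\Loo$ for large $N$.

Otherwise there is $\lambda>1$ with $|s_N-w|>\lambda^2$ for infinitely
many $N$. Choose such an $N$ with $\lambda^{p^N}>\beta$. By taking
repeated $p$-th roots we find $a\notin\wp(L)$ with $|a|<\lambda$. Then
$x=a/(s_N-w)$ satisfies $|x|<1/\lambda$ and violates the condition.
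\end{proof}

\begin{prop}\label{caseb}
In case {\rm (b)}, property {\rm (W)} holds.
\end{prop}

\begin{proof}
Take a finite Galois extension with nontrivial defect, and let $L$ be
its ramification field. Over $L$ the extension is a nontrivial
$p$-extension with no separable residue part. So it contains an
extension $X^p-X=a$ of degree $p$ that is not unramified. Hence
$a\notin\wp(L)+\Lo$.

Let $V$ be the endomorphism of $\widehat M$ induced by
$z\mapsto z^{1/p}$, and let $\pi=1-V$. Then $\pi$ is injective, since
$|z-z^{1/p}|=|z|$ for $|z|>1$. Also $\pi M\neq M$, by the choice of
$L$. Put $M_{-1}=M$, and for $n\geq0$ put
\[
M_n=\{m\in\widehat M:\pi^{p^n}m\in M\}.
\]
For $z\in L$ let $\iota_n(z)=\Sigma(b_i)$, where $b_i=z$ if
$p^n\mid i$ and $b_i=0$ otherwise. Since $\pi^{p^n}=1-V^{p^n}$,
telescoping gives $\pi^{p^n}\iota_n(z)=z$ in $M$. So $\iota_n$ induces
an isomorphism $M\to M_n$, inverse to $\pi^{p^n}$. It follows that
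\begin{equation}\label{chain}
M_{n-1}\subsetneq M_n,\qquad\text{and}\qquad
\iota_n(b\Lo)+M=M_n\ \text{ if }|b|>1.
\end{equation}
Indeed, $\pi^{p^n}M_{n-1}\subset\pi M\neq M$. Also, modulo
$\pi^{p^n}M$, each $z\in L$ is congruent to $V^{ip^n}z$, which lies in
$b\Lo$ for large $i$.

Choose nonzero $c_n\in\Ko$ with $|c_n|$ strictly decreasing to $0$,
such that the Gauss norms of the $c_nP_n$ are at most $1$ and tend to
$0$. For $u\in L$ and $y\in(\Ko)^r$ form the finite sums
\[
\varphi(u)=\sum_n\iota_n(c_nu),\qquad
\varphi_y(u)=\sum_n\iota_n(c_nP_n(y)u).
\]
Let $n(u)$ be the largest $n$ with $|c_nu|>1$, or $-1$ if there is
none. We claim that
\begin{equation}\label{phi}
\varphi(u\Lo)+M=M_{n(u)}.
\end{equation}
The inclusion $\subset$ is clear. For the other we use induction on
$n=n(u)$, the case $n=-1$ being trivial. The ball $u\Lo$ contains
$c_n^{-1}\Lo$, and $n(c_n^{-1})=n-1$. So the left side contains
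$M_{n-1}$. By \eqref{chain} it maps onto $M_n/M_{n-1}$.

Next we show that $y\in Z$ if and only if
\begin{equation}\label{defZ}
\forall u\in L\ \ \exists u'\in u\Lo:\quad
\varphi_y(u)-\varphi(u')\in M.
\end{equation}
By \eqref{phi}, this says that $\varphi_y(u)\in M_{n(u)}$ for all $u$,
which clearly holds for $y\in Z$. Suppose $|P_j(y)|>1$, and let
$m\ge j$ be maximal with $|c_mP_m(y)/c_j|>1$. By \eqref{chain} there is
$u\in c_j^{-1}\Lo$ with $\iota_m(c_mP_m(y)u)\notin M_{m-1}$. Then
$\varphi_y(u)\notin M_{m-1}$, whereas $n(u)\le j-1\le m-1$.

Finally, $\varphi_y(u)-\varphi(u')=\Sigma(ug_i(y)-u'g'_i)$, where
\[
g_i=\sum_{n:\ p^n\mid i}c_nP_n,\qquad g_i'=\sum_{n:\ p^n\mid i}c_n.
\]
The series $\sum g_i(\xi)\rho^{p^i}$ and $\sum g'_i\rho^{p^i}$ lie in
$B\langle\xi\rangle[[\rho]]$, where $B$ is generated by the $c_n$ and
the coefficients of the $c_nP_n$. By Lemma \ref{sum}, \eqref{defZ} is a
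definable condition on $y$.
\end{proof}

\subsection{Tame fields}

We keep the notation of the previous subsection.

\begin{lem}\label{eps}
If $L$ is Polish, there is $(\epsilon_i)\in\{0,1\}^\bN$ with
$\Sigma(\epsilon_i/t)\notin M$.
\end{lem}

\begin{proof}
The group $M$ is countable. If two sequences first differ at index $i$,
their partial sums eventually have distance $|t|^{-1/p^i}>1$. So the
uncountably many sequences give distinct elements of $\widehat M$.
\end{proof}

\begin{prop}\label{casec}
In case {\rm (c)}, property {\rm (N)} holds.
\end{prop}

\begin{proof}
Enumerate the countable field $k$ as $a_0,a_1,\dots$, without
repetition. Let $(b_n)$ be a null sequence in $\Ko$. It suffices to
define the function on $\Ko$ that equals $b_n$ on $a_n+\Koo$, since
this can be done for each coordinate of the sequence in (N).

For $m\le i$ choose $\ell_{m,i}\in k[\xi]$ with
$\ell_{m,i}(a_n)=\delta_{mn}$ for all $n\le i$, and put
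$f_i=\sum_{m\le i}b_m\ell_{m,i}^{\,p^i}$. If $|z-a_n|<1$ and $i\ge n$,
then $|f_i(z)-b_n|\le|z-a_n|^{p^i}$. Take $(\epsilon_i)$ from Lemma
\ref{eps}. For such $z$, and for $y\in\Ko$ and $u\in K$, we obtain
\[
\Sigma\big(\epsilon_iu(f_i(z)-y)\big)\equiv
\Sigma\big(\epsilon_iu(b_n-y)\big)\pmod M.
\]
The right side lies in $M$ for all $u$ if and only if $y=b_n$. The
corresponding condition on the left side is definable, by Lemma
\ref{sum} and the series
$\sum_i\epsilon_i(f_i(\xi_1)-\xi_2)\rho^{p^i}$.
\end{proof}

The same series show that $p$-closed cannot be weakened to tame in the
second statement of Corollary \ref{akep}.

\begin{thm}[Failure of the Ax--Kochen--Ershov principle]\label{AKE}
Let $\cA$ be the Weierstrass system $\{\bF_p[\xi][[\rho]]\}$ of
\cite[4.4(6)]{CL}. There are complete tame $\cA$-fields
$K_1\subset K_2$, both with residue field $\bF_p$ and value group
$\bQ$, such that $K_1\prec K_2$ as valued fields, but $K_1$ and $K_2$
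are not elementarily equivalent in $\cL_\cA$.
\end{thm}

\begin{proof}
Let $K_2=\bF_p((t^\bQ))$. Let $K_1$ be the closure of the subfield of
elements algebraic over $\bF_p(t)$. Both are complete and perfect, and
$\cA$ acts on them by summation of series. By continuity of simple
roots, $K_1$ is relatively algebraically closed in the tame field
$K_2$. So $K_1$ is tame and $K_1\prec K_2$ as valued fields
\cite[Lemma 3.7, Theorem 7.1]{Ku4}. In neither field is $1$ a value of
$\wp$, so Lemma \ref{sum} applies to both.

Choose $(\epsilon_i)$ by Lemma \ref{eps} for the Polish field $K_1$,
and put $g=\sum\epsilon_i\rho^{p^i}$. The sentence
\[
\forall u\ \exists w\ \forall x\ \big(|x|<1\rightarrow
\exists y\ (y^p-y=ug(x)-wx)\big)
\]
says that $\Sigma(\epsilon_iu)\in M$ for all $u$. It fails in $K_1$ for
$u=1/t$. In $K_2$, the closed balls with centers $s_N$ and radii
$\max(1,|u|)^{1/p^{N+1}}$ are nested. As $K_2$ is spherically complete,
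they have a common point $w$, and $\limsup|s_N-w|\le1$. So the sentence
holds in $K_2$.
\end{proof}

\begin{rem}\label{open}
The complete fields covered by neither Theorem \ref{QE}(i) nor Theorem
\ref{wild} are the tame fields that are not $p$-closed and that either
have finite residue field or are not Polish, such as $\bF_p((t^\bQ))$.
By Theorem \ref{QE}(ii) they do not eliminate valued field quantifiers.
We do not know whether their definable sets can be described in a
richer language. Corollary \ref{local} uses analytic functions in an
essential way, and makes no claim about the pure valued field
$\bF_q((t))$.
\end{rem}

\end{document}
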